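\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\catdim}{CAT(0)-dim}
\DeclareMathOperator{\geomdim}{geom\,dim}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\Fix}{Fix}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\Gamma}
\newenvironment{proclaim}[1]
{\par\medskip\noindent{\bf #1}\ \itshape}{\par\medskip}

\title{A short proof of the dimension gap for CAT(0) groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fujiwara, Shioya and Yamagata proved that there is a finitely presented group of geometric dimension $2$ which acts properly and co-compactly on a proper CAT(0) space of dimension $3$, but has no proper action on a proper CAT(0) space of dimension $2$. We give a short, self-contained proof, using the group
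$\langle a,b,t \mid a^4=b^2,\ t(a^2b^{-1})t^{-1}=ab^{-1}\rangle$.

Parabolic isometries are excluded by Alexandroff's theorem on extending maps to spheres, with no use of the ideal boundary. As a result the $2$-dimensional space need not be proper, or even complete. The same method applies to Heisenberg groups and to non-compact complex hyperbolic manifolds of finite volume.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

CAT(0) spaces are contractible, so a free and proper action on one provides a classifying space for the group. It is natural to ask whether the curvature condition forces this classifying space to have a larger dimension than topology alone requires.

In this paper all actions on metric spaces are by isometries, and $\dim$ is the covering dimension. A metric space is \emph{proper} if its closed balls are compact. An action of a group $G$ is \emph{proper} if each point is the center of a ball $B$ which meets $gB$ for only finitely many $g\in G$. We do not assume that CAT(0) spaces are proper or complete. Following Fujiwara, Shioya and Yamagata \cite{FSY}, we write $\catdim G$ for the least dimension of a CAT(0) space with a proper $G$-action, and $\geomdim G$ for the least dimension of a $K(G,1)$-complex.

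Brady--Crisp \cite{BC} and Bridson \cite{Bri} found CAT(0) groups of geometric dimension $2$ with no proper action by \emph{semi-simple} isometries on a complete CAT(0) space of dimension $2$; see also \cite{Cr}. The main theorem of \cite[Theorem 1.1]{FSY} allows parabolic isometries, at the price of requiring the space to be proper. Brady and Crisp \cite{BC2} later found $2$-dimensional hyperbolic groups with no proper action on a proper CAT(0) space of dimension $2$.

The proof in \cite{FSY} has two halves. The first shows that a proper action of $\Z^n$ on a proper $n$-dimensional CAT(0) space is semi-simple. There a parabolic element yields invariant horospheres, the $Z$-set theory of Bestvina--Mess bounds their dimension, they are mapped equivariantly to nerves, and cohomology with group ring coefficients gives a contradiction. The second half goes back into the arguments of \cite{BC} or \cite{Bri} to locate a parabolic element in a subgroup $\Z^2$.

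We replace both halves. The first is replaced by the observation that in an $n$-dimensional space an essential $n$-torus cannot be homotoped off itself (Lemma \ref{displace}). Hence all invariant convex sets meet one compact set, and displacement functions attain their minima. This gives \cite[Proposition 5.1]{FSY} for arbitrary CAT(0) spaces.

\begin{proclaim}{Corollary \ref{abelian}.}
If $\Z^n$ acts properly on a {\rm CAT(0)} space $X$ with $\dim X\le n$, then $\dim X=n$ and every element is semi-simple.
\end{proclaim}

For the second half we use a new example, designed so that only two translation lengths need to be compared.

\begin{thm}\label{main}
The group
$$G=\langle a,b,t \mid a^4=b^2,\ t(a^2b^{-1})t^{-1}=ab^{-1}\rangle$$
has geometric dimension $2$, and has the following properties.
\begin{enumerate}
\item It has no proper action on a {\rm CAT(0)} space of dimension at most $2$.
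\item It has a proper, co-compact action on a proper {\rm CAT(0)} space of dimension $3$.
\end{enumerate}
\end{thm}

In dimension $2$ the translation length of $ab^{-1}$ must exceed that of its conjugate $a^2b^{-1}$. In dimension $3$ both can be realized by face diagonals of a unit cube.

Theorem \ref{main} contains \cite[Theorem 1.1]{FSY}. Since (1) covers all CAT(0) spaces, it also gives a torsion-free group with $\geomdim G<\catdim G<\infty$, as asked for in \cite[Problem 1.1]{FSY}. We do not know of an earlier solution of that problem. The proof ends in Section \ref{example} and uses no result of \cite{FSY}, \cite{BC} or \cite{Bri}. Section \ref{applications} treats the nilpotent and complex hyperbolic examples of \cite{FSY}, again without properness of the space. The results of \cite{FSY} on horospheres are bypassed, and we do not reprove them.

Several ideas come from earlier work. The plan of the example is Bridson's \cite{Bri}: split the minimal set of a central element as the product of a tree and a line, and use an HNN extension to impose an equality of lengths which trees forbid. Lemma \ref{tree} is also his. The idea of deducing semi-simplicity from a subgroup $\Z^n$ of top rank is from \cite{FSY}, as is the use of an equivariant map with a left homotopy inverse. Lemma \ref{displace} is an elementary form of the principle that a top-dimensional homology class has a support which every representative must contain; see \cite{KL,BKS} and \cite[Section 3]{Ly}. Lemma \ref{elliptic} rests on the standard description of a product of two elliptic isometries of a tree \cite{Se,CM}. What is new here is the way parabolic isometries are excluded, and the group $G$.

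\section{CAT(0) spaces and covering dimension}

We collect the standard facts that will be used.

\subsection{Translation lengths}
Let $g$ be an isometry of a CAT(0) space $X$. The function $d_g(x)=d(x,gx)$ is continuous and convex. We call $g$ \emph{semi-simple} if the set $\Min(g)$ where $d_g$ attains its infimum is non-empty, and \emph{parabolic} otherwise. A semi-simple isometry without fixed points is \emph{hyperbolic}. An \emph{axis} of $g$ is a geodesic line which $g$ translates non-trivially. Recall that local geodesics in $X$ are geodesics \cite[II.1.4]{BH}.

We define the \emph{translation length} by
$$|g|_X=\lim_{k\to\infty}\tfrac1k\, d(x,g^kx).$$
The limit is independent of $x$. So it is invariant under conjugation, is at most $d_g(x)$ for every $x$, and can be computed in any invariant subspace, such as an axis.

Suppose a group $H$ acts on a CAT(0) space $Y$, and $\chi\colon H\to\R$ is a homomorphism. Then $H$ acts on $Y\times\R$, and by Pythagoras' theorem
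\begin{equation}\label{product}
h(y,s)=(hy,\,s+\chi(h)),\qquad |h|_{Y\times\R}^2=|h|_Y^2+\chi(h)^2 .
\end{equation}

\begin{thm}[{\cite[II.6.8]{BH}}]\label{split}
Let $H$ act on a {\rm CAT(0)} space $X$, and let $z$ be a central element of $H$ which is hyperbolic. Then $\Min(z)$ is $H$-invariant and isometric to $Y\times\R$ for a {\rm CAT(0)} space $Y$, and $H$ acts on it as in \eqref{product}. Moreover $z$ acts trivially on $Y$, and $\chi(z)\neq0$.
\end{thm}

\subsection{Trees}
An \emph{$\R$-tree} is a geodesic space with no simple closed curve. It is CAT(0), and every arc in it is a geodesic segment.

\begin{lem}\label{elliptic}
Let $\alpha,\beta$ be isometries of finite order of an $\R$-tree $T$. Then $|\alpha^2\beta|_T\le|\alpha\beta|_T$.
\end{lem}

\begin{proof}
The convex hull of a finite orbit is compact, so each of $\alpha,\beta$ has a fixed point \cite[II.2.8]{BH}. If they have a common one, both lengths vanish. Otherwise the closed sets $\Fix\alpha$ and $\Fix\beta$ are disjoint, and there is a segment $[p,q]$ which meets $\Fix\alpha$ only in $p$ and $\Fix\beta$ only in $q$. Since $\alpha$ preserves the distance to $p$, it fixes every point of $[p,q]\cap\alpha[p,q]$. So this intersection is $\{p\}$, and likewise $[p,q]\cap\beta[p,q]=\{q\}$. Hence consecutive segments of the $\alpha\beta$-invariant broken line with vertices
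$$\dots,\ q,\ p,\ \alpha\beta q=\alpha q,\ \alpha\beta p,\ (\alpha\beta)^2q,\ \dots$$
meet only in their common endpoint. This line is therefore an axis of $\alpha\beta$, and $|\alpha\beta|_T=2d(p,q)$. On the other hand,
$|\alpha^2\beta|_T\le d(q,\alpha^2\beta q)=d(q,\alpha^2q)\le 2d(p,q)$.
\end{proof}

\subsection{Covering dimension}
The following hold for every non-empty metric space $Z$; see \cite[Section 4.1 and Theorem 3.2.10]{En}.
\begin{itemize}
\item[(D1)] Every subspace of $Z$ has dimension at most $\dim Z$. If every point has a neighborhood of dimension at most $n$, then $\dim Z\le n$.
\item[(D2)] (Alexandroff) If $\dim Z\le n$, every continuous map from a closed subset of $Z$ to the sphere $S^n$ extends continuously to $Z$.
\item[(D3)] $\dim(Z\times\R)\le\dim Z+1$.
\end{itemize}

\section{Parabolic isometries}

\subsection{Manifolds of top dimension}
Maps are continuous, and manifolds are smooth and connected, of dimension $n\ge1$.

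\begin{lem}\label{displace}
Let $Z$ be a metric space with $\dim Z\le n$, let $M$ be a closed orientable $n$-manifold, and let $f_0,f_1\colon M\to Z$ be homotopic. Suppose there is a map $r\colon f_0(M)\to M$ with $r\circ f_0$ homotopic to the identity. Then $f_0(M)$ meets $f_1(M)$.
\end{lem}

\begin{proof}
Suppose these two compact sets are disjoint. Choose $\kappa\colon M\to S^n$ of degree one. By (D2) there is a map $\phi\colon Z\to S^n$ which equals $\kappa\circ r$ on $f_0(M)$ and is constant on $f_1(M)$. The homotopic maps $\phi\circ f_0$ and $\phi\circ f_1$ then have degrees $1$ and $0$, a contradiction.
\end{proof}

We apply this lemma twice. The first application recovers \cite[Lemma 3.2]{Bri}.

\begin{lem}\label{tree}
A {\rm CAT(0)} space $Y$ with $\dim(Y\times\R)\le2$ is an $\R$-tree.
\end{lem}

\begin{proof}
By (D1), $\dim(Y\times S^1)\le2$. Suppose $c\subset Y$ is a simple closed curve. As $Y$ is contractible, there is a point $y\in Y\setminus c$. Contracting $Y$ to $y$ homotopes the embedded torus $c\times S^1$ into $\{y\}\times S^1$, which is disjoint from it. This contradicts Lemma \ref{displace}.
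\end{proof}

\subsection{Invariant convex sets}
Theorem \ref{main} needs the next proposition only when $M$ is the $2$-torus.

\begin{prop}\label{compact}
Let $\G$ be the fundamental group of a closed, orientable, aspherical $n$-manifold $M$. Suppose $\G$ acts properly on a {\rm CAT(0)} space $X$ with $\dim X\le n$. Then
\begin{enumerate}
\item some compact set $K\subset X$ meets every non-empty $\G$-invariant convex set;
\item every central element of $\G$ is semi-simple;
\item $\dim X=n$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Since $\G$ is torsion-free, the action is free. So $Z=X/\G$ is a metric space, and $\pi\colon X\to Z$ is a covering and a local isometry \cite[I.8.5]{BH}. By (D1), $\dim Z\le n$.

There is an equivariant map $\rho$ from $X$ to the universal cover $\widetilde M$. If $\G=\Z^n$ and $\widetilde M=\R^n$, take a partition of unity $(\psi_i)$ on $Z$ subordinate to evenly covered open sets $U_i$, take locally constant equivariant maps $\rho_i\colon\pi^{-1}(U_i)\to\Z^n$, and put $\rho=\sum_i(\psi_i\circ\pi)\rho_i$. In general $\rho$ exists because every principal $\G$-bundle over a paracompact space is a pull-back of $\widetilde M\to M$ \cite{Do}.

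The space $\widetilde M$ is a free $\G$-CW-complex. So, by induction over cells, it has an equivariant map to any contractible $\G$-space, unique up to equivariant homotopy. Fix an equivariant map $F_0\colon\widetilde M\to X$, and a compact set $K$ with $\G K=F_0(\widetilde M)$.

Now let $C\subset X$ be non-empty, invariant and convex. It is contractible, so there is an equivariant map $F_1\colon\widetilde M\to C$. By uniqueness, $F_0$ is equivariantly homotopic to $F_1$ in $X$, and $\rho\circ F_0$ is equivariantly homotopic to the identity. Thus Lemma \ref{displace} applies to the maps $f_0,f_1\colon M\to Z$ induced by $F_0,F_1$, with $r$ induced by $\rho$. It shows that $\pi(K)$ meets $\pi(C)$. Since $C$ is invariant, $K$ meets $C$.

(2) If $z$ is central, the convex function $d_z$ is $\G$-invariant. By (1), each of its non-empty sublevel sets meets $K$. So the minimum of $d_z$ on $K$ is its minimum on $X$.

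(3) If $\dim X<n$, then by (D3) we may apply (1) to $X\times\R$, with $\G$ acting trivially on $\R$. But no compact set meets all the sets $X\times\{s\}$.
\end{proof}

Taking $M$ to be a torus gives the following.

\begin{cor}\label{abelian}
If $\Z^n$ acts properly on a {\rm CAT(0)} space $X$ with $\dim X\le n$, then $\dim X=n$ and every element is semi-simple. \qed
\end{cor}

\section{The example}\label{example}

In this section we prove Theorem \ref{main}. Put
$$H=\langle a,b\mid a^4=b^2\rangle,\qquad z=a^4,\qquad u=ab^{-1},\qquad v=a^2b^{-1}.$$
The element $z$ is central in $H$ and has infinite order. The images of $u$ and $v$ in $Q=H/\langle z\rangle=\Z/4*\Z/2$ have infinite order. Therefore $\langle z,v\rangle\cong\Z^2$, and $G$ is the HNN extension of $H$ given by $tvt^{-1}=u$. In particular $H$ embeds in $G$.

\subsection{The geometric dimension}
Join two circles by an annulus to realize the relation $a^4=b^2$, and attach a second annulus along $v$ and $u$. At each step we form a graph of aspherical spaces with $\pi_1$-injective attaching maps, so the result is aspherical \cite[Theorem 1B.11]{Ha}. Thus $G$ has a finite $2$-dimensional $K(G,1)$-complex, and is torsion-free. Since $G$ contains $\Z^2$, we have $\geomdim G=2$.

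\subsection{Actions in dimension two}

\begin{prop}\label{two}
If $H$ acts properly on a {\rm CAT(0)} space $X$ with $\dim X\le2$, then $|v|_X<|u|_X$.
\end{prop}

\begin{proof}
By Corollary \ref{abelian} applied to $\langle z,v\rangle$, the element $z$ is semi-simple. It has infinite order and the action is proper, so it is hyperbolic. Write $\Min(z)=Y\times\R$ as in Theorem \ref{split}. By (D1) and Lemma \ref{tree}, $Y$ is an $\R$-tree.

Since $z$ acts trivially on $Y$, both $a$ and $b^{-1}$ act on $Y$ with finite order. So $|v|_Y\le|u|_Y$ by Lemma \ref{elliptic}. From $4\chi(a)=2\chi(b)=\chi(z)\ne0$ we get $\chi(v)=0$ and $\chi(u)=-\chi(a)\neq0$. Now \eqref{product} gives
$|v|_X=|v|_Y\le|u|_Y<|u|_X$.
\end{proof}

As $u$ and $v$ are conjugate in $G$, this proves Theorem \ref{main}\,(1).

\subsection{An action in dimension three}
The Bass--Serre tree of $Q=\Z/4*\Z/2$ has vertices of valence $4$ and $2$. Replace the star of each vertex of valence $4$, equivariantly, by a unit square whose corners are the four neighbors. The result is a tree of squares $Y$, with exactly two squares at each corner. The group $Q$ acts on $Y$ properly and co-compactly. The generator $a$ rotates one square $S$ by a quarter turn, while $b$ fixes a corner $q$ of $S$ and exchanges the two squares at $q$. The complex $Y$ is locally finite and simply connected, and each vertex link consists of two disjoint edges. So $Y$ is a proper CAT(0) space by the link condition \cite[II.5.2, II.5.4]{BH}.

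Let $g=a^kb^{-1}$, where $k=1$ or $2$. Then $gq=a^kq$ is a corner of $S$, and $gS$ is the other square at this corner. The segment $\sigma=[q,gq]$ is a side of $S$ if $k=1$, and a diagonal if $k=2$. The segments $\sigma\subset S$ and $g\sigma\subset gS$ lie on different sides of the cut point $gq$. Hence $\bigcup_{j\in\Z}g^j\sigma$ is a local geodesic, and so an axis of $g$. This shows that
$$|u|_Y=1,\qquad |v|_Y=\sqrt2 .$$

Let $H$ act on $Y\times\R$ as in \eqref{product}, with $\chi(a)=1$ and $\chi(b)=2$. This action is proper and co-compact, because the action of $Q$ on $Y$ is, and $z$ translates $\R$ by $4$. It is free because $H$ is torsion-free. We have $\chi(u)=-1$ and $\chi(v)=0$. Each of $u,v$ acts by a translation on the product of its axis in $Y$ with $\R$. So both have axes in $Y\times\R$, and
$$|u|_{Y\times\R}=\sqrt{1+1}=\sqrt2=|v|_{Y\times\R}.$$

Thus $(Y\times\R)/H$ is a compact, locally CAT(0) polyhedron of dimension $3$, in which $u$ and $v$ are represented by closed local geodesics of the same length $\sqrt2$. Attach the two ends of the flat annulus $(\R/\sqrt2\,\Z)\times[0,1]$ along these geodesics. Attaching a flat annulus along closed local geodesics preserves the local CAT(0) property \cite[II.11.13]{BH}. We obtain a compact, locally CAT(0) polyhedron of dimension $3$, whose fundamental group is $G$ by van Kampen's theorem. By the Cartan--Hadamard theorem \cite[II.4.1]{BH} its universal cover is CAT(0). This cover is proper and $3$-dimensional, and $G$ acts on it properly and co-compactly. The proof of Theorem \ref{main} is complete. \qed

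\begin{remark}
$G$ is a one-relator group. Substituting $b=v^{-1}a^2$ turns the two relations into $va^2v=a^2$ and $a=[v,t]$, where $[v,t]=vtv^{-1}t^{-1}$. Hence
$G\cong\langle v,t\mid v[v,t]^2v=[v,t]^2\rangle$.
\end{remark}

\section{Applications}\label{applications}

\subsection{Nilpotent groups and complex hyperbolic manifolds}

\begin{thm}\label{nilpotent}
Let $\G$ be a finitely generated, torsion-free, non-abelian nilpotent group of Hirsch length $n$. Then $\catdim\G\ge n+1$.
\end{thm}

\begin{proof}
By Malcev's theorem \cite[Chapter II]{Ra}, $\G$ is the fundamental group of a closed $n$-dimensional nilmanifold, which is orientable and aspherical. Take $z\ne1$ in the last non-trivial term of the lower central series. Then $z$ is central and lies in $[\G,\G]$. Suppose $\G$ acts properly on a CAT(0) space of dimension at most $n$. By Proposition \ref{compact}, $z$ is semi-simple, hence hyperbolic. Theorem \ref{split} gives a homomorphism $\chi\colon\G\to\R$ with $\chi(z)\ne0$, which is impossible as $z\in[\G,\G]$.
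\end{proof}

The lower bounds in the next corollary were proved for proper spaces in \cite[Corollaries 5.1 and 5.2]{FSY}. Part (1) answers \cite[Question 5.1]{FSY} in the negative.

\begin{cor}
\begin{enumerate}
\item The discrete Heisenberg group of Hirsch length $2n+1$, $n\ge1$, has {\rm CAT(0)} dimension $2n+2$.
\item The fundamental group of a complete, non-compact, finite-volume complex hyperbolic manifold of complex dimension $n\ge2$ has {\rm CAT(0)} dimension $2n$.
\end{enumerate}
\end{cor}

\begin{proof}
These groups act properly on the complex hyperbolic spaces ${\bf H}^{n+1}_{\mathbb C}$ and ${\bf H}^{n}_{\mathbb C}$, respectively (see \cite{CG}), which gives the upper bounds. The lower bound in (1) is Theorem \ref{nilpotent}. In (2), a cusp subgroup contains a lattice of the Heisenberg Lie group of dimension $2n-1$. This lattice is a finitely generated, torsion-free, non-abelian nilpotent group of Hirsch length $2n-1$, so Theorem \ref{nilpotent} applies to it.
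\end{proof}

\subsection{The groups of Brady--Crisp and Bridson}
The following remark, unlike the results above, depends on those authors' arguments. In the proofs of \cite[Theorems 5.6 and 5.8]{FSY} it is observed that these arguments give more than is stated in \cite{BC,Bri}. Namely, whenever one of the groups considered there acts properly on a complete CAT(0) space of dimension $2$, some subgroup $\Z^2$ contains a parabolic element. Corollary \ref{abelian} forbids this. So that observation also yields negative answers to \cite[Questions 5.2 and 5.3]{FSY}.

\begin{thebibliography}{BraC2}

\bibitem[BKS]{BKS}
M. Bestvina, B. Kleiner, M. Sageev,
Quasiflats in CAT(0) 2-complexes.
Algebr. Geom. Topol. 16 (2016), 2663--2676.

\bibitem[BraC1]{BC}
N. Brady, J. Crisp,
Two-dimensional Artin groups with CAT(0) dimension three.
Geom. Dedicata 94 (2002), 185--214.

\bibitem[BraC2]{BC2}
N. Brady, J. Crisp,
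CAT(0) and CAT($-1$) dimensions of torsion free hyperbolic groups.
Comment. Math. Helv. 82 (2007), 61--85.

\bibitem[Bri]{Bri}
M. R. Bridson,
Length functions, curvature and the dimension of discrete groups.
Math. Res. Lett. 8 (2001), 557--567.

\bibitem[BriH]{BH}
M. R. Bridson, A. Haefliger,
\emph{Metric spaces of non-positive curvature}.
Grundlehren Math. Wiss. 319, Springer, 1999.

\bibitem[CheG]{CG}
S. S. Chen, L. Greenberg,
Hyperbolic spaces. In \emph{Contributions to Analysis}, Academic Press, 1974, 49--87.

\bibitem[Cr]{Cr}
J. Crisp,
On the CAT(0) dimension of 2-dimensional Bestvina--Brady groups.
Algebr. Geom. Topol. 2 (2002), 921--936.

\bibitem[CuM]{CM}
M. Culler, J. W. Morgan,
Group actions on $\R$-trees.
Proc. London Math. Soc. (3) 55 (1987), 571--604.

\bibitem[Do]{Do}
A. Dold,
Partitions of unity in the theory of fibrations.
Ann. of Math. (2) 78 (1963), 223--255.

\bibitem[En]{En}
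R. Engelking,
\emph{Dimension theory}. North-Holland, 1978.

\bibitem[FSY]{FSY}
K. Fujiwara, T. Shioya, S. Yamagata,
Parabolic isometries of CAT(0) spaces and CAT(0) dimensions.
Algebr. Geom. Topol. 4 (2004), 861--892.

\bibitem[Ha]{Ha}
A. Hatcher,
\emph{Algebraic topology}. Cambridge University Press, 2002.

\bibitem[KL]{KL}
B. Kleiner, B. Leeb,
Rigidity of quasi-isometries for symmetric spaces and Euclidean buildings.
Publ. Math. IH\'ES 86 (1997), 115--197.

\bibitem[Ly]{Ly}
A. Lytchak,
Dimension of CAT spaces. Preprint, 2026, arXiv:2609.07567.

\bibitem[Ra]{Ra}
M. S. Raghunathan,
\emph{Discrete subgroups of Lie groups}. Springer, 1972.

\bibitem[Se]{Se}
J.-P. Serre,
\emph{Trees}. Springer, 1980.

\end{thebibliography}

\end{document}
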